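\documentclass[a4paper,reqno,11pt]{amsart}

\usepackage[margin=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\MC}{\mathcal{C}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\MS}{\mathcal{S}}
\newcommand{\ii}{\textup{i}}
\newcommand{\Int}{\textup{int}}

\begin{document}

\title[Boundaries of Siegel capture components]{A short proof that cubic Siegel capture components are Jordan domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wang and Yang showed that the capture components of the family $f_a(z)=e^{2\pi\ii\theta}z+az^2+z^3$ are Jordan domains when $\theta$ is of bounded type. We give a short proof, in which the identity theorem replaces quasiconformal surgery and rigidity.
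\end{abstract}


\maketitle

\section{Introduction}

\subsection{Backgrounds}

Since the work of Douady and Hubbard on the Mandelbrot set \cite{DH8485}, a recurring question about holomorphic families has been whether their stable components have tame boundaries. Cubic polynomials form a space of complex dimension two \cite{BH88}, and the question is usually asked in one-dimensional slices. For slices with a super-attracting cycle see \cite{Roe07}, \cite{Wan21}, and for slices with a parabolic fixed point see \cite{Zha24}. The slices with a fixed Siegel disk were investigated by Zakeri \cite{Zak99}, and they are our subject.

\subsection{Main results}

Fix an irrational number $\theta$ of \textit{bounded type}, meaning that its continued fraction coefficients are bounded. Put $\lambda=e^{2\pi\ii\theta}$ and
\[
\MS(\theta):=\big\{f_a(z)=\lambda z+az^2+z^3:\ a\in\C\big\}.
\]
By Siegel's theorem \cite{Sie42}, the origin lies in a \textit{Siegel disk} $\Delta_a$, a Fatou component on which $f_a$ is conformally conjugate to the rotation $z\mapsto\lambda z$ of the unit disk. We call $a$ a \textit{capture parameter} if some critical orbit of $f_a$ meets $\Delta_a$. The connected components of the set of capture parameters are the \textit{capture components}. We give a new proof of the following theorem of Wang and Yang \cite{WY23}.

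\begin{mainthm}
If $\theta$ is of bounded type, then every capture component of $\MS(\theta)$ is a Jordan domain.
\end{mainthm}

The proof in \cite{WY23} uniformizes a capture component by quasiconformal surgery and then studies the impressions of its parameter rays. These are shown to be points by means of S{\l}odkowski's extension theorem, a pullback argument and the exclusion of invariant line fields. As noted there, the theorem can also be deduced from the results of Buff and Henriksen \cite{BH01} together with the puzzle construction of J.~Yang and R.~Zhang \cite{YZ24}. Recently Fu and Su \cite{FS26} proved that the capture components of the critically marked family are quasi-disks. Their argument takes the theorem of Wang and Yang as an input.

We do not uniformize the component dynamically, and we work directly on its boundary. There an iterate $v(a)$ of the free critical point lies on the Jordan curve $\partial\Delta_a$, so it has an angle. Apart from finitely many boundary parameters, the point $h_a(t)\in\partial\Delta_a$ of a given angle $t$ depends holomorphically on $a$. The function $v(a)-h_a(t)$ does not vanish inside the component, so its zeros are isolated. Hence the angle has discrete fibers, and this alone forces the boundary to be locally connected.

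Beyond textbook facts, the only input is Zakeri's theorem that $\partial\Delta_a$ is a Jordan curve which contains a critical point and varies continuously with $a$ (Theorem \ref{thm:Zakeri}). The earlier proofs rest on this theorem too. Once it is granted, we need no quasiconformal maps, no rigidity statement and no puzzles. Nor do we need to know the topology of the set of parameters with both critical points on $\partial\Delta_a$.

Comparing a holomorphic function with a holomorphically moving set is an old idea; see \cite{DH85} and \cite[Lemma 3.2]{Shi98}. In \cite[\S4]{WY23} it serves to produce quasi-arcs after the Jordan property has been established. Our observation is that its most elementary form already gives the Jordan property. The sources of the other steps are indicated where they occur.

\subsection{Organization of the paper}

In \S\ref{sec:boundary} we state Zakeri's theorem, describe the maps on the boundary of a capture component, and show that the component has no holes. In \S\ref{sec:Jordan} we introduce the angle function and prove the Main Theorem.

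\medskip
\noindent\textbf{Notations.}
We write $\D$ for the unit disk, $\C^*=\C\setminus\{0\}$, and $J(f)$ for the Julia set of $f$. The bounded complementary component of a Jordan curve $\gamma\subset\C$ is $\gamma_\Int$. A set is \textit{discrete} if each of its points is isolated in it.

\section{Boundary parameters of capture components}\label{sec:boundary}

\subsection{Cubic Siegel polynomials}

The following result is contained in \cite[\S13]{Zak99}; part (b) is Theorem 13.9 there.

\begin{thm}[Zakeri]\label{thm:Zakeri}
Let $\theta$ be of bounded type. Then
\begin{enumerate}
\item for every $a\in\C$, $\partial\Delta_a$ is a Jordan curve containing a critical point of $f_a$; and
\item the map $a\mapsto\partial\Delta_a$ is continuous in the Hausdorff topology.
\end{enumerate}
\end{thm}

Zakeri normalizes one critical point to be $1$. His polynomials are the maps $f_a(cz)/c$, where $c$ is a critical point of $f_a$, so the two formulations are equivalent.

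By (a) and Carath\'eodory's theorem, $f_a|_{\overline{\Delta}_a}$ is topologically conjugate to the rotation $z\mapsto\lambda z$ of $\overline{\D}$. In particular, $f_a$ is injective on $\overline{\Delta}_a$ and has no periodic point on $\partial\Delta_a$. Moreover,
\begin{equation}\label{equ:open}
\{(a,z):z\in\Delta_a\}\quad\text{and}\quad\{(a,z):z\notin\overline{\Delta}_a\}\quad\text{are open in }\C^2.
\end{equation}
Indeed, if $z\notin\partial\Delta_{a_0}$, then a small closed disk around $z$ can be joined to $0$ or to $\infty$ by a path, so that both avoid $\partial\Delta_{a_0}$. By (b), they also avoid $\partial\Delta_a$ for $a$ near $a_0$.

A point $c$ is critical for $f_a$ if and only if $c\neq0$ and
\[
a=\alpha(c):=-\frac{3c^2+\lambda}{2c}.
\]
The other critical point is then $\lambda/(3c)$, and $f_a(c)=c(\lambda-c^2)/2$. We also have
\begin{equation}\label{equ:escape}
|f_a(z)|>3|z|\quad\text{whenever}\quad|z|>|a|+2.
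\end{equation}
Let $\MM$ be the set of parameters for which both critical orbits are bounded. It is closed by \eqref{equ:escape}. It is also bounded: some critical point satisfies $|c|\geqslant|a|/3$, and for large $|a|$ this gives $|f_a(c)|>|a|+2$.

Now set
\[
\Omega:=\{a\in\C:\ f_a\text{ has a critical point outside }\overline{\Delta}_a\}.
\]
There is no critical point in $\Delta_a$, so for $a\notin\Omega$ all critical points lie on $\partial\Delta_a$. For $a\in\Omega$, Theorem \ref{thm:Zakeri}(a) shows that there are two simple critical points
\[
c(a)\notin\overline{\Delta}_a\quad\text{and}\quad\omega(a)\in\partial\Delta_a.
\]
By \eqref{equ:open}, the holomorphic continuation of the first one stays outside $\overline{\Delta}_a$ when $a$ is perturbed. Thus $\Omega$ is open, and $c(a)$ and $\omega(a)$ are holomorphic on $\Omega$.

For $a\in\Omega$, let $h_a:\R/\Z\to\partial\Delta_a$ be the homeomorphism satisfying
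\[
h_a(0)=\omega(a)\quad\text{and}\quad f_a(h_a(t))=h_a(t+\theta).
\]
The next lemma expresses the known fact that $\partial\Delta_a$ moves holomorphically over $\Omega$ \cite{Zak99}. Its proof is that of the $\lambda$-lemma \cite{MSS83}, \cite{Lyu83}.

\begin{lem}\label{lem:motion}
The map $(a,t)\mapsto h_a(t)$ is continuous on $\Omega\times\R/\Z$ and holomorphic in $a$.
\end{lem}

\begin{proof}
Given $t$, choose integers $n_j\geqslant0$ with $n_j\theta\to t$ in $\R/\Z$. For every $a\in\Omega$,
\[
h_a(t)=\lim_{j\to\infty}h_a(n_j\theta)=\lim_{j\to\infty}f_a^{\circ n_j}(\omega(a)).
\]
The functions on the right are holomorphic in $a$, and are bounded by $|a|+2$ because of \eqref{equ:escape}. By Montel's theorem, $a\mapsto h_a(t)$ is holomorphic. These limits obey the same bound, so they form an equicontinuous family indexed by $t$. Since each $h_a$ is continuous, joint continuity follows.
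\end{proof}

\subsection{The boundary of a capture component}

Let $a$ be a capture parameter. Since $\partial\Delta_a$ is forward invariant, the captured critical point lies outside $\overline{\Delta}_a$. Hence $a\in\Omega\cap\MM$, and there is a unique $\ell\geqslant1$ such that
\begin{equation}\label{equ:level}
f_a^{\circ(\ell-1)}(c(a))\notin\overline{\Delta}_a\quad\text{and}\quad f_a^{\circ\ell}(c(a))\in\Delta_a.
\end{equation}
By \eqref{equ:open}, these conditions persist under perturbation of $a$. So the capture parameters form an open set, on which $\ell$ is locally constant.

From now on we fix a capture component $\MC$. It is a bounded domain, $\overline{\MC}\subset\MM$, no point of $\partial\MC$ is a capture parameter, and \eqref{equ:level} holds throughout $\MC$ with a single $\ell$. Define the holomorphic function
\[
v(a):=f_a^{\circ\ell}(c(a)),\qquad a\in\Omega.
\]
The critical relation behind part (b) below was found in \cite[Lemma 3.2]{WY23}; here we obtain it by counting roots.

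\begin{lem}\label{lem:boundary}
The boundary of $\MC$ has the following properties.
\begin{enumerate}
\item If $a\in\partial\MC$, then all critical points of $f_a$ lie in $J(f_a)$. If moreover $a\in\Omega$, then $v(a)\in\partial\Delta_a$.
\item The set $\partial\MC\setminus\Omega$ is finite.
\end{enumerate}
\end{lem}

\begin{proof}
Let $a\in\partial\MC$. Choose $a_n\in\MC$ tending to $a$ such that $c(a_n)\to c$ and $\omega(a_n)\to\omega$. Then $c$ and $\omega$ are the critical points of $f_a$, listed with multiplicity.

(a) By \eqref{equ:open}, both $\omega$ and $f_a^{\circ\ell}(c)$ belong to $\overline{\Delta}_a$. Neither is in $\Delta_a$, since $a$ is not a capture parameter. So both lie on $\partial\Delta_a\subset J(f_a)$, and therefore $c\in J(f_a)$. If $a\in\Omega$, then $c=c(a)$ by continuity.

(b) Suppose that $a\notin\Omega$, so that $c\in\partial\Delta_a$. Put
\[
z_n:=f_{a_n}^{\circ(\ell-1)}(c(a_n))\longrightarrow z:=f_a^{\circ(\ell-1)}(c)\in\partial\Delta_a.
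\]
By \eqref{equ:level}, $z_n\notin\overline{\Delta}_{a_n}$, while there is $w_n\in\Delta_{a_n}$ with $f_{a_n}(w_n)=f_{a_n}(z_n)$. Every limit point $w$ of the bounded sequence $(w_n)$ lies in $\overline{\Delta}_a$ and satisfies $f_a(w)=f_a(z)$. As $f_a$ is injective on $\overline{\Delta}_a$, we get $w_n\to z$. Thus two distinct roots $z_n$ and $w_n$ of the polynomial $f_{a_n}-f_{a_n}(z_n)$ tend to $z$, and so $z$ is a critical point of $f_a$.

We claim that $z=\omega$. If $\ell\geqslant2$, this holds because $z=c$ would make $c$ a periodic point on $\partial\Delta_a$. If $\ell=1$, then $z_n=c(a_n)$ is a double root, so all three roots tend to $z$, and $z=c=\omega$.

The claim says that $c$ is a zero of the rational function
\[
R(s):=f_{\alpha(s)}^{\circ(\ell-1)}(s)-\frac{\lambda}{3s},
\]
which depends only on $\ell$ and $\lambda$. We have $R\not\equiv0$, because $R(c(a_n))=z_n-\omega(a_n)\neq0$. Hence $a=\alpha(c)$ takes only finitely many values.
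\end{proof}

The next lemma also follows from the fact that $\MC$ is a component of the interior of $\MM$ \cite{Zak99}. We include a direct proof, by a standard argument from the theory of $J$-stability (compare \cite[\S4.1]{McM94}).

\begin{lem}\label{lem:filled}
If a Jordan curve $\gamma\subset\overline{\MC}$ meets $\MC$, then $\gamma_\Int\subset\MC$. In particular, $\MC$ is simply connected.
\end{lem}

\begin{proof}
The sum and the product of the $n$-th iterates of the two critical points of $f_a$ are polynomials in $a$. By \eqref{equ:escape} they are bounded on $\gamma\subset\MM$, uniformly in $n$. The maximum principle gives $\gamma_\Int\subset\MM$. Since $\gamma_\Int$ is connected and meets $\MC$, it remains to show that it misses $\partial\MC$.

Suppose that $a_0\in\gamma_\Int\cap\partial\MC$. Choose $a_n\in\MC$ with $a_n\to a_0$ and $c(a_n)\to c_0$. Then $\alpha(c_0)=a_0$, and $c_0\in J(f_{a_0})$ by Lemma \ref{lem:boundary}(a). Take a disk $B\subset\C^*$ centered at $c_0$ with $\alpha(B)\subset\gamma_\Int$, and a point $p$ with $|p|>2+\sup_B|\alpha|$. For every $s\in B$, the orbit of $p$ under $f_{\alpha(s)}$ escapes to $\infty$, whereas the critical orbits, including that of $s$, do not. Hence the solutions of the equations
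\[
f_{\alpha(s)}^{\circ k}(z)=p,\qquad k\geqslant1,
\]
are simple. They are therefore given by holomorphic functions $z(s)$ on $B$, which satisfy $z(s)\neq s$ and, by \eqref{equ:escape}, $|z(s)|\leqslant|p|$.

The iterated preimages of $p$ under $f_{a_0}$ accumulate at every point of $J(f_{a_0})$, so there is a sequence $(z_j)$ of such functions with $z_j(c_0)\to c_0$. Apply the theorems of Montel and Hurwitz to the zero-free functions $z_j(s)-s$. Along a subsequence, $z_j(s)\to s$ for all $s\in B$. Thus every $s\in B$ is a limit of escaping points of $f_{\alpha(s)}$. This is false for $s=c(a_n)$ with $n$ large, since that point lies in the open set $f_{a_n}^{-\ell}(\Delta_{a_n})$, where all orbits are bounded.
\end{proof}

\section{The boundaries are Jordan curves}\label{sec:Jordan}

By Lemma \ref{lem:boundary}(a), each $a\in\partial\MC\cap\Omega$ has a unique \textit{angle} $\tau(a)\in\R/\Z$ such that
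\[
v(a)=h_a(\tau(a)).
\]

\begin{lem}\label{lem:angle}
The map $\tau:\partial\MC\cap\Omega\to\R/\Z$ is continuous, and its fibers are discrete.
\end{lem}

\begin{proof}
If $a_n\to a$ in $\partial\MC\cap\Omega$ and $\tau(a_n)\to t$, then $v(a)=h_a(t)$ by Lemma \ref{lem:motion}, and so $t=\tau(a)$. Since $\R/\Z$ is compact, this proves continuity.

Let $\tau(a_0)=t$, and let $D\subset\Omega$ be a disk centered at $a_0$. The holomorphic function
\[
a\longmapsto v(a)-h_a(t)
\]
vanishes on $D\cap\tau^{-1}(t)$. It has no zero in the nonempty set $D\cap\MC$, where $v(a)\in\Delta_a$ and $h_a(t)\in\partial\Delta_a$. By the identity theorem its zeros in $D$ are isolated, so $a_0$ is isolated in $\tau^{-1}(t)$.
\end{proof}

The last ingredient is purely topological. It is a variant of the classical fact that regular curves are locally connected (see \cite{Why42}).

\begin{lem}\label{lem:topology}
Let $X\subset\C$ be compact and connected, and let $E\subset X$ be finite. If there is a continuous map $\tau:X\setminus E\to\R/\Z$ with discrete fibers, then $X$ is locally connected.
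\end{lem}

\begin{proof}
We may assume that $X$ is not a point. Call a relatively open set $N\subset X$ \textit{good} if its relative boundary $\partial_XN$ is finite. We first show that each $x\in X$ has arbitrarily small good neighborhoods.

Suppose that $x\notin E$. Take a small disk $D$ centered at $x$ such that $\overline{D}$ misses $E$ and meets the fiber of $x$ only at $x$. The compact set $\tau(X\cap\partial D)$ omits $\tau(x)$, so it is disjoint from the closure of some open arc $I\ni\tau(x)$. Then $N=D\cap\tau^{-1}(I)$ is good. Indeed, $\partial_XN$ is contained in $\overline{D}\cap\tau^{-1}(\partial I)$, which is the union of two compact discrete sets.

Suppose that $x\in E$. Take a small disk $D$ centered at $x$ with $\partial D\cap E=\emptyset$, and cover $X\cap\partial D$ by finitely many small good sets. Their union with $X\cap D$ is a small good neighborhood of $x$.

Now let $N$ be a good neighborhood of $x$ with $\overline{N}\neq X$. If $\overline{N}$ is partitioned into finitely many nonempty closed sets, then each of them meets $\partial_XN$, for otherwise it would be open and closed in $X$. So there is such a partition with the largest possible number of pieces, and its pieces are connected. The piece containing $x$ is a neighborhood of $x$ in $X$, as the other pieces are closed. Thus every point of $X$ has arbitrarily small connected neighborhoods, that is, $X$ is locally connected.
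\end{proof}

\begin{proof}[Proof of the Main Theorem]
By Lemma \ref{lem:filled}, the bounded domain $\MC$ is simply connected, so $\partial\MC$ is compact and connected. By Lemmas \ref{lem:boundary}(b) and \ref{lem:angle}, we may apply Lemma \ref{lem:topology} with $X=\partial\MC$ and $E=\partial\MC\setminus\Omega$. Hence $\partial\MC$ is locally connected. By Carath\'eodory's theorem \cite[Theorem 2.1]{Pom92}, a Riemann map $\varphi:\D\to\MC$ then extends continuously to $\overline{\D}$, with $\varphi(\partial\D)=\partial\MC$.

We finish with the usual crosscut argument. Suppose that $\varphi(\zeta_1)=\varphi(\zeta_2)=a_0$ for two distinct points $\zeta_1,\zeta_2\in\partial\D$. The image of the chord $[\zeta_1,\zeta_2]$ is a Jordan curve $\gamma\subset\MC\cup\{a_0\}$, and $\gamma_\Int\subset\MC$ by Lemma \ref{lem:filled}. So one of the two components of $\D\setminus[\zeta_1,\zeta_2]$ is mapped into $\gamma_\Int$. The arc of $\partial\D$ bounding this component is mapped into $\overline{\gamma_\Int}\cap\partial\MC=\{a_0\}$. By Schwarz reflection and the identity theorem, $\varphi$ is constant, which is absurd. Therefore $\varphi$ is injective on $\partial\D$, and $\MC$ is a Jordan domain.
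\end{proof}

\begin{rmk}
The arithmetic of $\theta$ entered only through the existence of $\Delta_a$ and Theorem \ref{thm:Zakeri}. The proof therefore applies to any irrational $\theta$ for which all $f_a$ are linearizable at $0$ and statements (a) and (b) of that theorem hold.
\end{rmk}

\end{document}
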